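\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ly}{\mathcal{L}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\tth}{\widetilde{\theta}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}

\title{Long-Time Accuracy of Ensemble Kalman Filters\\ That Learn Unknown Chaotic Dynamics}
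\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A filter needs a forecast model, and machine-learned forecast models are trained on the output of filters. This paper proves that the two can be built together from one stream of partial and noisy observations. We study ensemble Kalman filters that take one gradient step on their forecast model in each cycle. Assume the squeezing property used in the theory for known dynamics, and assume that the sensors are random and leave no direction permanently unobserved. Then, from any initialization, the time-averaged error falls to the level of the observation noise, with no knowledge of the equations of motion and no excitation or ergodicity condition. For the Lorenz and Navier--Stokes models, it suffices to add one randomly placed scalar sensor to the usual fixed network. The condition on the sensors is necessary. In finite dimensions, the learning rate has the minimax exponent, which is set by the fractal dimension of the signal. For smooth parametric models under an excitation condition, the error of the learned model is of the order of the square of the noise level.
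\end{abstract}

\section{Introduction}
Ensemble Kalman filters track a chaotic system by alternating model forecasts with corrections from data. Sanz-Alonso and Waniorek \cite{SW} proved that, under a squeezing property, they estimate the full state from partial observations at the level $\eps$ of the observation noise. If the forecasts come from a surrogate whose error in the unobserved variables is at most $\delta$ throughout an absorbing ball, their bound becomes $O(\eps+\delta)$. This leaves open how such a surrogate is to be obtained. True states are not available for training. Surrogates are fitted instead to the state estimates, or analyses, produced by data assimilation, and these are accurate only if a good model was available in the first place. A widely used response is to close the loop: filter with the current surrogate, train on the result, and repeat \cite{Brajard,Bocquet,Farchi}. Each half of this loop can amplify the errors of the other. Co-learning of the state and the dynamics is among the open directions listed in \cite{SW}.

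This paper gives a global convergence theory for an online form of the loop. We show that the error of the initial surrogate affects only a transient, and that $\delta$ is replaced by the approximation error of the model \emph{class}. With one explicit kernel class, $\delta$ disappears: the filter attains the $O(\eps)$ accuracy of the known-model theory for every Lipschitz system with the squeezing property. The surrogates met along the way may be inaccurate and unstable. Two ingredients make this possible, and we show that neither can be dropped. Some of the sensors must be randomly placed, and the training loss must give \emph{more} weight to the variables that are observed \emph{less} often.

\subsection{Related work}
\paragraph{Filter accuracy}
The squeezing property was used in \cite{SS} to study the optimal filter. Long-time accuracy of ensemble Kalman filters with a known model was proved in \cite{KLS} for full observations and in \cite{BB,SW} for partial observations. The recent paper \cite{CSW} treats localized filters for linear models. Moving sensors are analyzed in \cite{BBJ} and randomly missing observations in \cite{Sinopoli}, again with known dynamics. Accuracy with a given surrogate was established in \cite{ASW1} for 3DVar, in \cite{SW} for ensemble filters, and in \cite{LS} for nudging. The last paper also quantifies, in finite dimensions and without noise, how much training data makes the surrogate adequate. In these works the surrogate is fixed before the filter runs.

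\paragraph{Learning dynamics within data assimilation}
The algorithm closest to ours is that of Brajard, Carrassi, Bocquet, and Bertino \cite{Brajard}. It alternates an ensemble filter with the training of a neural network on the analyses, and it was tested with sensor locations redrawn at random in each cycle. Its authors point out that convergence is not guaranteed for arbitrary initial weights. Related methods appear in \cite{Bocquet,Farchi,GR,ChenSW,ASW2}. Convergence proofs are available for particular unknowns in otherwise known equations, such as a viscosity \cite{Martinez} or a forcing \cite{BCKM}, and for linear systems with missing observations \cite{RTW}. Recursive identification schemes that feed on their own estimates classically require a positive-real condition \cite{Ljung}. We know of no earlier global guarantee for an ensemble filter that learns general nonlinear dynamics from partial and noisy observations.

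\paragraph{Online learning and approximation}
Our proofs build on several existing ideas. The basic inequality for online gradient descent on a square loss goes back to \cite{CLW}. Its use for models trained on inputs that they generate themselves follows \cite{RGB}; see \cite{Sun} for an application to filtering. Replacing an unobservable loss by an unbiased estimate underlies universal filtering \cite{Weissman}. Kernel regression adapts to the box dimension of its inputs when these are drawn from a low-dimensional set \cite{HS,Tang}. Our inputs are filter states, which can lie anywhere, so we need a different approximation theorem. It starts from the combination of random projection and Lipschitz extension in \cite{JL}.

\subsection{Main contributions and outline}
\begin{itemize}
\item Section~\ref{sec:main} describes the algorithm and states four theorems. Theorem~\ref{th:1} gives finite-time, global accuracy for a general class of surrogates. Theorem~\ref{th:2} gives noise-level accuracy with no model, together with learning rates. Theorem~\ref{th:3} concerns the learned model. Theorem~\ref{th:4} shows that the sensor condition, the rate, and the weighting of the loss are essential.
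\item Section~\ref{sec:p1} proves Theorem~\ref{th:1} through a Lyapunov function for the ensemble and the parameters together.
\item Section~\ref{sec:p2} proves Theorem~\ref{th:2}. The main step is a dimension-free, approximate form of Kirszbraun's theorem inside a reproducing kernel Hilbert space.
\item Sections~\ref{sec:p3} and~\ref{sec:p4} prove Theorems~\ref{th:3} and~\ref{th:4}.
\item Section~\ref{sec:concl} discusses limitations and open problems.
\end{itemize}

\section{Main results}\label{sec:main}
\subsection{Long-time accuracy with a self-trained surrogate}
\subsubsection{Set-up}
Let $\H$ be a separable real Hilbert space and let $\B\subset\{u\in\H:\|u\|\le r\}$ be closed and convex. The signal and the observations are
\[
u_j=\Psi(u_{j-1}),\qquad y_j=H_ju_j+\eps\eta_j,\qquad j=1,2,\ldots,
\]
where both $\Psi:\B\to\B$ and $u_0\in\B$ are unknown. In applications $\B$ is a forward invariant absorbing ball.

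The pairs $(H_j,\eta_j)$ are i.i.d. The operator $H_j:\H\to\R^{k_j}$, with $k_j\le k$, is revealed along with $y_j$ and satisfies $H_jH_j^*=I$. Given $H_j$, the noise $\eta_j$ has mean zero and known covariance $R_j$. We scale $\eps\ge0$ so that $\Tr R_j\le1$. The orthogonal projection onto the directions observed at time $j$, and its mean, are
\[
P_j:=H_j^*H_j,\qquad \Pi:=\E P_j .
\]
We call $\Pi$ the \emph{coverage operator} and assume that it is known. It satisfies $0\preceq\Pi\preceq I$ and $\Tr\Pi\le k$. When the sensors read coordinates, $\Pi$ is the diagonal matrix of observation frequencies. Our only standing hypothesis on $\Psi$ is an averaged form of the one in \cite{SS,SW}.

\begin{assumption}\label{as:dyn}
There are $L\ge1$ and $\alpha\in(0,1)$ such that, for all $u,v\in\B$:\\
{\sc (Lipschitz continuity)} $\|\Psi(u)-\Psi(v)\|^2\le L\|u-v\|^2$.\\
{\sc (Squeezing in the mean)} $\E\|(I-P_1)(\Psi(u)-\Psi(v))\|^2\le\alpha\|u-v\|^2$.
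\end{assumption}

We write $\|w\|_S^2:=\langle w,Sw\rangle$ and set
\begin{equation}\label{eq:S}
s:=1-\alpha,\qquad \sigma:=\frac{s}{4L},\qquad S:=I-\Pi+\sigma\Pi .
\end{equation}
The forecasts use a family of maps $\Psi_\theta:\B\to\H$, indexed by a closed convex subset $\Theta$ of a separable Hilbert space. We take $\Psi_\theta(v)$ to be differentiable in $\theta$, and all maps to be measurable.

\begin{assumption}\label{as:class}
There are $\kappa>0$, $\delta\ge0$, and $\theta^\dagger\in\Theta$ such that, for all $\theta\in\Theta$ and $v\in\B$:\\
{\sc (Coverage of the trainable part)} $D_\theta\Psi_\theta(v)=\Pi\Phi_\theta(v)$, where $\|\Phi_\theta(v)\|_{op}\le\kappa$.\\
{\sc (Expressivity)} $\|\Psi_\theta(v)+D_\theta\Psi_\theta(v)(\theta^\dagger-\theta)-\Psi(v)\|\le\delta$.
\end{assumption}

If $\Pi$ is invertible, the first property just says that $D_\theta\Psi_\theta$ is bounded. Suppose next that $\Psi_\theta$ is affine in $\theta$, as for kernel and random feature models, trained output layers, and additive corrections of these types to a physical model. The second property then says that \emph{some} member of the family is $\delta$-accurate.

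For a nonlinear family, Taylor's theorem shows that it suffices to add $\frac12\sup\|D^2_\theta\Psi_\theta\|(\operatorname{diam}\Theta)^2$ to the error of that member. This covers wide networks in the lazy regime \cite{COB}. For example, the added term is $O(m^{-1/2})$ for $\Psi_\theta(v)=m^{-1/2}\sum_{i\le m}c_i\tanh\langle\theta_i,(v,1)\rangle$ when the $c_i$ and $\operatorname{diam}\Theta$ are bounded. No squeezing or stability property is required of any $\Psi_\theta$.

\subsubsection{Self-trained ensemble Kalman filter}
We add a training step to the usual cycle of prediction and analysis. The analysis can be the perturbed-observation update or the square-root update of \cite{WH}. Additive inflation is applied inside the gain, as in \cite{KLS}. We denote by $P_\B$ and $P_\Theta$ the nearest-point projections onto $\B$ and $\Theta$.

\begin{algo}[Self-trained ensemble Kalman filter]\label{alg}\leavevmode
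\begin{enumerate}[leftmargin=*]
\item {\bf Initialization}: Fix $N\ge1$, particles $u_0^{(1)},\ldots,u_0^{(N)}\in\H$, a parameter $\theta_0\in\Theta$, an inflation factor $\mathsf A\ge1$, and a step size $\gamma>0$. Repeat the next three steps for $j=1,2,\ldots$
\item {\bf Prediction}: Set $x_{j-1}^{(n)}=P_\B u_{j-1}^{(n)}$ and $v_j^{(n)}=\Psi_{\theta_{j-1}}(x_{j-1}^{(n)})$, and
\[
\widehat\mu_j=\frac1N\sum_{n}v_j^{(n)},\qquad
\widehat\Sigma_j=\frac1N\sum_{n}(v_j^{(n)}-\widehat\mu_j)\otimes(v_j^{(n)}-\widehat\mu_j).
\]
Before seeing $(H_j,y_j)$, choose $a_j>0$ with $a_j\ge\mathsf A(\|\widehat\Sigma_j\|_{op}+\eps^2)$.
\item {\bf Analysis}: Set $G_j=H_j(\widehat\Sigma_j+a_jI)H_j^*+\eps^2R_j$ and
\[
K_j=(\widehat\Sigma_j+a_jI)H_j^*G_j^{-1},\qquad
\widetilde K_j=(\widehat\Sigma_j+a_jI)H_j^*G_j^{-1/2}\bigl(G_j^{1/2}+\eps R_j^{1/2}\bigr)^{-1}.
\]
Apply one of the updates
\begin{align*}
u_j^{(n)}&=v_j^{(n)}+K_j\bigl(y_j^{(n)}-H_jv_j^{(n)}\bigr), && y_j^{(n)}\overset{\text{i.i.d.}}{\sim}\mathcal N(y_j,\eps^2R_j),\\
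u_j^{(n)}&=v_j^{(n)}+K_j(y_j-H_j\widehat\mu_j)-\widetilde K_jH_j\bigl(v_j^{(n)}-\widehat\mu_j\bigr), && y_j^{(n)}:=y_j .
\end{align*}
\item {\bf Training}: Let $z_j^{(n)}$ be the innovation $H_j^*(y_j^{(n)}-H_jv_j^{(n)})$. If $\Pi\succeq\lambda_0I$ with $\lambda_0>0$, one may instead take the analysis increment $z_j^{(n)}=u_j^{(n)}-v_j^{(n)}$. Set
\begin{equation}\label{eq:train}
\theta_j=P_\Theta\Bigl(\theta_{j-1}+\frac\gamma N\sum_n\Phi_{\theta_{j-1}}\bigl(x_{j-1}^{(n)}\bigr)^*Sz_j^{(n)}\Bigr).
\end{equation}
\item {\bf Output}: Means $\widehat m_j=\frac1N\sum_nu_j^{(n)}$ and models $\Psi_{\theta_j}$.
\end{enumerate}
\end{algo}

With analysis increments, \eqref{eq:train} is a projected gradient step on the loss
\begin{equation}\label{eq:loss}
\theta\mapsto\frac1{2N}\sum_n\bigl\|\Psi_\theta(x_{j-1}^{(n)})-u_j^{(n)}\bigr\|^2_{S\Pi^{-1}} .
\end{equation}
Thus the surrogate is trained to map each analysis of the filter to the next one. A coordinate that is observed with frequency $p$ receives weight $(1-p)/p+\sigma$.

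We measure analysis and forecast errors together, by
\[
\Err_T:=\frac1T\sum_{j=1}^T\E\Bigl[\|\widehat m_j-u_j\|^2+\|\widehat\mu_j-u_j\|^2\Bigr].
\]
The tuning is called \emph{admissible} if $\mathsf A\ge\mathsf A_0$ and $\gamma\le\gamma_0/\kappa^2$. The thresholds $\mathsf A_0$ and $\gamma_0$ are fixed in the proofs. They depend only on $\alpha$ and $L$, except that $\mathsf A_0$ also depends on $\lambda_0$ when increments are used.

\begin{theorem}\label{th:1}
Under Assumptions~\ref{as:dyn} and~\ref{as:class}, there is $\mathsf C=\mathsf C(\alpha,L)$ such that, for every admissible tuning, every ensemble size, every initialization, and every $T\ge1$,
\begin{equation}\label{eq:main}
\Err_T\le\mathsf C\Bigl(\eps^2+\delta^2+\frac{r^2+\gamma^{-1}\|\theta_0-\theta^\dagger\|^2}{T}\Bigr).
\end{equation}
In particular, if $\eps=\delta=0$, then $\widehat m_j-u_j\to0$ almost surely.
\end{theorem}

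\begin{remark}
The bound holds for each individual trajectory, and $\theta^\dagger$ need not be identifiable from it. The dimensions of the state and of the parameter do not appear explicitly. The forecast term in $\Err_T$ shows that the learned model predicts the whole state, including the part that is rarely observed.
\end{remark}

\subsubsection{Application to partially-observed dissipative systems}
\begin{example}[Random sampling]
Let $\H=\R^D$ and observe a random set of coordinates that contains each coordinate with probability $p$, as in \cite{Brajard}. Then $\Pi=pI$, and \eqref{eq:loss} is a multiple of the ordinary square loss. Assumption~\ref{as:dyn} holds for \emph{every} Lipschitz map with $(1-p)L<1$. For the $\Delta t$-flow of a Lipschitz vector field on $\B$, we have $L=1+O(\Delta t)$. Hence any $p>0$ is allowed if observations are frequent enough.
\end{example}

\begin{example}[A fixed network and one roving sensor]\label{ex:rove}
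Suppose that a fixed network with projection $P$ satisfies the hypotheses of \cite{SW}. These are stated in an equivalent Hilbert norm $V$ for which $P$ is still orthogonal. We adopt that norm and rescale the observations accordingly.

Add one noisy measurement of $\langle h_j,u_j\rangle$, where the $h_j$ are i.i.d.\ unit vectors in $\ker P$ and $\E[h_j\otimes h_j]$ is injective on $\ker P$. Since $P_j\succeq P$, Assumption~\ref{as:dyn} holds, and $\Pi$ is injective. Both facts remain true if the extra sensor operates only with some positive probability. For the systems and time steps reviewed in \cite{SS,SW}, we may therefore observe:
\begin{itemize}
\item Lorenz-63: the first coordinate, and one of the other two chosen at random.
\item Lorenz-96: two of every three sites, and one remaining site chosen at random.
\item Two-dimensional Navier--Stokes on the torus, with the $H^1$ norm: sufficiently many low Fourier modes, and one high mode $\ell$ chosen with probability proportional to $|\ell|^{-3}$.
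\end{itemize}
\end{example}

\subsection{Long-time accuracy without a model}
We next remove Assumption~\ref{as:class}. Define the kernel
\begin{equation}\label{eq:kernel}
\mathsf k(v,v'):=\sum_{\ell=0}^\infty\frac1{(\ell+1)(\ell+2)}\biggl(2\sqrt{1+\frac{4^\ell\|v-v'\|^2}{2r^2}}-1\biggr)^{-1}.
\end{equation}
It satisfies $\mathsf k(v,v)=1$ and is positive definite, as shown in Section~\ref{sec:p2}. Let $\W$ be the reproducing kernel Hilbert space of $\H$-valued functions with kernel $\mathsf kI$. The \emph{kernel filter} is Algorithm~\ref{alg} with $\Theta=\W$, $\Psi_\theta(v)=\Pi\theta(v)$, and $\theta_0=0$. Here $\Phi_\theta(v)$ is evaluation at $v$, so $\kappa=1$, and the training step reads
\[
\Psi_{\theta_j}=\Psi_{\theta_{j-1}}+\frac\gamma N\sum_n\mathsf k\bigl(\cdot\,,x_{j-1}^{(n)}\bigr)\,\Pi Sz_j^{(n)} .
\]
This filter uses no information about $\Psi$ other than $\B$, $\alpha$, and $L$.

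We say that the signal has \emph{dimension at most $d$} if, for some $M$ and all $t\in(0,r]$, the set $\{u_j\}_{j\ge0}$ is covered by at most $M(r/t)^d$ sets of diameter at most $t$. Assumption~\ref{as:dyn} implies this for some finite $d$ (Lemma~\ref{le:dim}). For $\lambda>0$, let $Q_\lambda$ be the spectral projection of $\Pi$ for $[\lambda,1]$. It has finite rank.

\begin{theorem}\label{th:2}
Suppose that Assumption~\ref{as:dyn} holds and that $\Pi$ is injective. There is $\mathsf C=\mathsf C(\alpha,L)$ such that the kernel filter, with any admissible tuning, ensemble size, and initial ensemble, satisfies
\[
\limsup_{T\to\infty}\Err_T\le\mathsf C\eps^2 .
\]
If the signal has dimension at most $d$, where $d\ge2$, then the following bounds hold for all $T\ge1$, with constants $\mathsf C'$ independent of $T$, $\eps$, and $N$.
\begin{enumerate}[label=(\roman*)]
\item If $\dim\H<\infty$, then $\Err_T\le\mathsf C\eps^2+\mathsf C'T^{-2/(d+\chi)}$ for each $\chi>0$.
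\item If $\H$ is arbitrary and $\sup_j\|(I-Q_\lambda)u_j\|=O(\lambda^b)$ for some $b>0$, then
$\Err_T\le\mathsf C\eps^2+\mathsf C'T^{-1/(\mathsf C_1d+1/b)}$, where $\mathsf C_1$ depends only on $\alpha$.
\end{enumerate}
\end{theorem}

The algorithm is not told $d$, $b$, or $T$. Part (i) applies to the Lorenz models in Example~\ref{ex:rove}. Part (ii) applies to the Navier--Stokes example, with $b=1/3$, whenever the signal is bounded in $H^2$, as it is on the global attractor. In that case the filter reaches the noise level in a time polynomial in $1/\eps$, although it must learn an unknown map on an infinite-dimensional space.

\subsection{Accuracy of the learned model}
To recover the model away from the observed trajectory, the signal must be informative about the parameters.

\begin{assumption}\label{as:par}
The set $\Theta$ is a compact convex subset of a Euclidean space, and $\Psi_\theta(v)=\Psi(v)+J(v)(\theta-\theta^\dagger)$ for some $\theta^\dagger\in\Theta$. Here $J=\Pi\Phi$ is Lipschitz on $\B$ and $\|\Phi(v)\|_{op}\le\kappa$.
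\end{assumption}

Fix $\nu>0$. We call a time $j\ge0$ \emph{$\tau$-exciting} if $\frac1\tau\sum_{i=j}^{j+\tau-1}J(u_i)^*J(u_i)\succeq\nu I$. Let $\omega(\tau)$ be the upper density of the times that are not $\tau$-exciting. The second part of the next theorem needs some additional regularity.

\begin{assumption}\label{as:smooth}
The map $\Psi$ has a Lipschitz derivative in the interior of $\B$, and the signal stays at a positive distance from the complement of $\B$. Moreover, $a_j\ge1$, $\E\|\eta_1\|^4<\infty$, and $\E\|(I-P_1)(\Psi(u)-\Psi(v))\|^4\le\alpha^2\|u-v\|^4$ for $u,v\in\B$.
\end{assumption}

The last inequality is automatic in Example~\ref{ex:rove}.

\begin{theorem}\label{th:3}
Suppose that Assumptions~\ref{as:dyn} and~\ref{as:par} hold and that the tuning is admissible.
\begin{enumerate}[label=(\roman*)]
\item If, for some $\tau$, every time is $\tau$-exciting, then there are $\mathsf C,\mathsf c>0$ independent of $\eps$ such that
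\[
\E\|\widehat m_j-u_j\|^2+\E\|\theta_j-\theta^\dagger\|^2\le\mathsf C(\eps^2+e^{-\mathsf cj}),\qquad j\ge1 .
\]
\item Under Assumption~\ref{as:smooth}, there is $\mathsf C$ independent of $\eps$, $\gamma$, and $\tau$ such that $\bar\theta_T:=\frac1T\sum_{j=1}^T\theta_j$ satisfies, for every $\tau\ge1$,
\[
\limsup_{T\to\infty}\E\sup_{v\in\B}\|\Psi_{\bar\theta_T}(v)-\Psi(v)\|^2\le\mathsf C\bigl(\eps^4+(\gamma+\tau^2\gamma^2)\eps^2+\omega(\tau)\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) gives the pointwise-in-time conclusion of \cite{SW} with unknown parameters. For part (ii), suppose that $\pi$ is an ergodic invariant measure with $\int J^*J\,d\pi\succeq2\nu I$. By the ergodic theorem, $\omega(\tau)\to0$ for $\pi$-almost every $u_0$. Taking $\tau$ large and then $\gamma$ small gives a surrogate with uniform error $O(\eps^2)$, although it was trained on analyses that carry noise of size $\eps$. The loop thus produces the kind of surrogate that \cite{SW} assumes to be given.
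\end{remark}

\subsection{Limits of co-learning}
In the following theorem, an estimator is any possibly randomized rule that computes $\widehat m_j$ from $(H_i,y_i)_{i\le j}$. Its risk is $\frac1T\sum_{j\le T}\E\|\widehat m_j-u_j\|^2$. All the systems satisfy Assumption~\ref{as:dyn}, and $\eps=0$.

\begin{theorem}\label{th:4}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item {\sc (Coverage is necessary)} Let $\B$ be the ball of radius $r$. If $\Pi$ is not injective, there are two systems such that, for each $T$, every estimator has risk at least $r^2$ on one of them.
\item {\sc (The exponent $2/d$ is optimal)} For each integer $d\ge2$, there are a sensor law on $\R^{d+1}$ with $\Pi\succeq I/2$ and a family of systems, with common constants $r,\alpha,L,M$ and signals of dimension at most $d$, on which every estimator has worst-case risk at least $c\,T^{-2/d}$. Here $c>0$ is universal.
\item {\sc (Identifiability cannot replace coverage)} For each $D$, there are an affine family $\{\Psi_\theta\}_{\theta\in[0,1]^D}$ on $\R^{2D+1}$ and a fixed network whose observations determine $\theta$, such that every estimator has worst-case risk at least $D/4$ for all $T<2^{D-1}$. After one roving sensor is added, Algorithm~\ref{alg} achieves $\Err_T\le CD^3/T$ with $C$ universal.
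\item {\sc (The weights are necessary)} There is a one-parameter affine family on $\R^2$ that contains the true dynamics, with $\Pi\succeq I/2$, for which training on the unweighted loss fails. Specifically, replace $S\Pi^{-1}$ by $I$ in \eqref{eq:loss} and take $N=1$ and any $\gamma\in(0,1/18]$. Then $\liminf_j\E\|\widehat m_j-u_j\|^2\ge1/16$, for an exact initial state and for $\theta_0$ arbitrarily close to the true parameter.
\end{enumerate}
\end{theorem}

By Theorems~\ref{th:2} and~\ref{th:4}(i), noise-level filtering of all squeezing systems without a model is possible if and only if $\Pi$ is injective.

\section{Filter accuracy via a joint Lyapunov function}\label{sec:p1}
The idea of the proof is as follows. Since $P_j$ is independent of the forecast, the conditional mean of the innovation is $-\Pi$ times the \emph{true} forecast error. The weight in \eqref{eq:train} then makes training descend that error in the $S$-norm. On average, the learned model therefore forecasts as well as the true model would from the same imperfect analyses. The true model contracts errors in the $S$-norm, and the analysis step does not undo this contraction.

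We regard an ensemble as an element of $\H^N$, with inner product $\langle z,z'\rangle=\frac1N\sum_n\langle z^{(n)},z'^{(n)}\rangle$, norm $|\cdot|$, and $|z|_S^2=\langle z,Sz\rangle$. Operators act on each member, and vectors in $\H$ are identified with constant ensembles. We write $\E_{j-1}$ for expectation given the first $j-1$ cycles. By \eqref{eq:S} and Assumption~\ref{as:dyn},
\begin{equation}\label{eq:Sprop}
I-\Pi\preceq S,\qquad \sigma I\preceq S\preceq I,\qquad
\|\Psi(u)-\Psi(v)\|_S\le\Lambda\|u-v\|,\quad\Lambda:=(1-3s/4)^{1/2}.
\end{equation}
Define the analysis error, forecast error, noise, and innovation by
\[
e_j^{(n)}=u_j^{(n)}-u_j,\qquad w_j^{(n)}=v_j^{(n)}-u_j,\qquad
\zeta_j^{(n)}=H_j^*(y_j^{(n)}-H_ju_j),\qquad q_j=-P_jw_j+\zeta_j .
\]
Given the past and $H_j$, the noise $\zeta_j$ has mean zero and second moment at most $2\eps^2$. The first lemma compares the analysis increment with the innovation.

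\begin{lemma}\label{le:gain}
For both analysis updates,
\begin{equation}\label{eq:analysis}
e_j=w_j+q_j+\Delta_j=(I-P_j)w_j+\zeta_j+\Delta_j,\qquad |\Delta_j|\le2\vartheta_j^{1/2}|q_j|,
\end{equation}
where $\vartheta_j:=(\|\widehat\Sigma_j\|_{op}+\eps^2)/a_j$. In particular, $|\Delta_j|\le\rho|q_j|$ with $\rho:=2\mathsf A^{-1/2}$.
\end{lemma}
\begin{proof}
We drop the index $j$. We have $G\succeq aI$ and $(\widehat\Sigma+aI)H^*=H^*G+F$, where $F=(I-P)\widehat\Sigma H^*-\eps^2H^*R$ has norm at most $a\vartheta$. Hence
\[
K-H^*=FG^{-1},\qquad
\widetilde K-H^*=\bigl(FG^{-1/2}-\eps H^*R^{1/2}\bigr)\bigl(G^{1/2}+\eps R^{1/2}\bigr)^{-1}.
\]
Both operators have norm at most $\vartheta+\vartheta^{1/2}\le2\vartheta^{1/2}$. With perturbed observations, $\Delta^{(n)}=(K-H^*)(y^{(n)}-Hv^{(n)})$, and the claim follows because $H^*$ is an isometry. For the square-root update,
\[
\Delta^{(n)}=(K-H^*)(y-H\widehat\mu)-(\widetilde K-H^*)H(v^{(n)}-\widehat\mu).
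\]
Constant and centered ensembles are orthogonal, so $|\Delta|^2\le4\vartheta\bigl(\|y-H\widehat\mu\|^2+|H(v-\widehat\mu)|^2\bigr)=4\vartheta|q|^2$.
\end{proof}

The next result uses a weaker form of expressivity, which will be needed in Section~\ref{sec:p2}. Set $\tth_j=\theta_j-\theta^\dagger$ and
\[
X_j:=\E|w_j|_S^2+2\eps^2,\qquad E_j:=\E|x_j-u_j|^2,\qquad
\Ly_j:=(1-s/8)E_j+\gamma^{-1}\E\|\tth_j\|^2 .
\]

\begin{proposition}\label{pr:lyap}
Suppose that Assumption~\ref{as:dyn} and the first property in Assumption~\ref{as:class} hold, and that the tuning is admissible. Let $\theta^\dagger\in\Theta$ and $\delta\ge0$ satisfy
\begin{equation}\label{eq:comp}
\bigl\|\Psi_\theta(v)+\Pi\Phi_\theta(v)(\theta^\dagger-\theta)-u_j\bigr\|_S\le(1-s/2)^{1/2}\|v-u_{j-1}\|+\delta
\end{equation}
for all $j\ge1$, $\theta\in\Theta$, and $v\in\B$. Then $\E|e_j|^2\le2X_j$, $\E|q_j|^2\le X_j/\sigma$, and
\begin{equation}\label{eq:lyap}
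\Ly_j+\frac s{16}(X_j+E_{j-1})\le\Ly_{j-1}+2\eps^2+\frac5s\delta^2 .
\end{equation}
Consequently, \eqref{eq:main} holds.
\end{proposition}
\begin{proof}
Let $\beta=s/32$, and put $\lambda_0=1$ if training uses innovations. Choose $\mathsf A_0$ and $\gamma_0$ so that admissibility implies
\begin{equation}\label{eq:tuning}
\rho\le\lambda_0\beta\sqrt\sigma/3,\qquad \gamma\kappa^2\le\beta\sigma/8 .
\end{equation}
Write $\Phi_j^{(n)}=\Phi_{\theta_{j-1}}(x_{j-1}^{(n)})$ and split the forecast error as
\[
w_j=p_j+g_j,\qquad p_j:=\Pi\Phi_j\tth_{j-1}.
\]
Each member of $g_j$ has the form of the vector on the left of \eqref{eq:comp}. Young's inequality gives
\begin{equation}\label{eq:g}
|g_j|_S^2\le(1-s/4)|x_{j-1}-u_{j-1}|^2+5\delta^2/s .
\end{equation}
In particular $g_j$ is bounded. Since $|p_j|\le\kappa\|\tth_{j-1}\|$, induction shows that all second moments below are finite.

\emph{The analysis step.} Since $P_j$ is independent of $w_j$, \eqref{eq:Sprop} gives
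\[
\E|q_j|^2\le\E\langle w_j,\Pi w_j\rangle+2\eps^2\le X_j/\sigma,\qquad
\E|(I-P_j)w_j+\zeta_j|^2\le X_j .
\]
The projection $P_\B$ does not increase the distance to $u_j$. By \eqref{eq:analysis} and Minkowski's inequality,
\begin{equation}\label{eq:Ej}
E_j\le\E|e_j|^2\le(1+\rho/\sqrt\sigma)^2X_j\le(1+\beta)X_j .
\end{equation}

\emph{The training step.} The projection $P_\Theta$ does not increase the distance to $\theta^\dagger$, and $|z_j|\le2|q_j|$. Hence
\[
\|\tth_j\|^2\le\|\tth_{j-1}\|^2+2\gamma\langle\Phi_j\tth_{j-1},Sz_j\rangle+4\gamma^2\kappa^2|q_j|^2 .
\]
We have $\E_{j-1}q_j=-\Pi w_j$, and $S$ commutes with $\Pi$. Therefore
\[
\E_{j-1}\langle\Phi_j\tth_{j-1},Sq_j\rangle=-\langle p_j,Sw_j\rangle .
\]
With innovations, $z_j=q_j$. With increments, $z_j=q_j+\Delta_j$, and the additional term satisfies
\[
2\langle\Phi_j\tth_{j-1},S\Delta_j\rangle=2\langle p_j,S\Pi^{-1}\Delta_j\rangle\le|p_j|_S^2+\lambda_0^{-2}|\Delta_j|^2 .
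\]
In both cases,
\begin{equation}\label{eq:descent}
\frac{\E\|\tth_j\|^2-\E\|\tth_{j-1}\|^2}{\gamma}\le
\E\Bigl[|p_j|_S^2-2\langle p_j,Sw_j\rangle+\lambda_0^{-2}|\Delta_j|^2+4\gamma\kappa^2|q_j|^2\Bigr].
\end{equation}
The first two terms in the bracket sum to $|g_j|_S^2-|w_j|_S^2$. By \eqref{eq:tuning}, the last two have total expectation at most $\beta X_j$. Using \eqref{eq:g}, we obtain
\[
\gamma^{-1}\E\|\tth_j\|^2+(1-\beta)X_j\le\gamma^{-1}\E\|\tth_{j-1}\|^2+(1-s/4)E_{j-1}+2\eps^2+5\delta^2/s .
\]
By \eqref{eq:Ej}, $(1-\beta)X_j\ge(1-s/8)E_j+(s/16)X_j$. This proves \eqref{eq:lyap}.

Finally, $\E\|\widehat m_j-u_j\|^2\le\E|e_j|^2\le2X_j$ and $\E\|\widehat\mu_j-u_j\|^2\le\E|w_j|^2\le X_j/\sigma$. Summing \eqref{eq:lyap} over $j\le T$ and using $E_0\le4r^2$ gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Expressivity and \eqref{eq:Sprop} imply \eqref{eq:comp}, so Proposition~\ref{pr:lyap} applies. If $\eps=\delta=0$, then \eqref{eq:main} shows that $\sum_j\|\widehat m_j-u_j\|^2$ has finite expectation, so its terms tend to zero almost surely.
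\end{proof}

\section{Model-free accuracy via Lipschitz extension}\label{sec:p2}
To prove Theorem~\ref{th:2}, we need $\theta^\dagger\in\W$ of moderate norm that satisfies \eqref{eq:comp}. Approximating $\Psi$ uniformly on $\B$ would bring in the dimension of $\H$. Condition \eqref{eq:comp} asks for less, since it allows an error proportional to the distance from the signal. However, the constant of proportionality must stay below one, so we cannot lose any fixed factor in the Lipschitz constant.

We first record that the signal is finite dimensional. The argument is the classical one of Ladyzhenskaya \cite{Lady}.

\begin{lemma}\label{le:dim}
Under Assumption~\ref{as:dyn}, the signal has dimension at most $C(\alpha,L)k$. In particular, it is precompact.
\end{lemma}
\begin{proof}
The projection $Q=Q_{s/2}$ has rank at most $2k/s$, and $I-\Pi\succeq(1-s/2)(I-Q)$. Thus
\[
\|(I-Q)(\Psi(u)-\Psi(v))\|^2\le\alpha'\|u-v\|^2,\qquad\alpha':=\frac{\alpha}{1-s/2}<1 .
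\]
Let $U\subset\B$ have diameter at most $t$. Then $Q\Psi(U)$ has diameter at most $\sqrt L\,t$. It can be divided into at most $C^k$ pieces of diameter at most $t\sqrt{(1-\alpha')/2}$, where $C=C(\alpha,L)$. Hence $\Psi(U)$ is covered by at most $C^k$ subsets of $\B$ of diameter at most $\varsigma t$, where $\varsigma^2=(1+\alpha')/2<1$. By iteration, $\Psi^n(\B)$ is covered by at most $C^{kn}$ sets of diameter at most $2r\varsigma^n$. Adding the points $u_0,\ldots,u_{n-1}$ covers the signal.
\end{proof}

Next we describe the kernel. Let $t_\ell=2^{-\ell}r$. Summing a geometric series in $m$ shows that
\begin{equation}\label{eq:mix}
\mathsf k=\sum_{\ell\ge0}\sum_{m\ge1}\frac{2^{-m}}{(\ell+1)(\ell+2)}\,\mathsf k_{m,\ell},\qquad
\mathsf k_{m,\ell}(v,v')=\Bigl(1+\frac{\|v-v'\|^2}{2t_\ell^2}\Bigr)^{-m/2}.
\end{equation}
Let $\mathsf Gv=m^{-1/2}(W_1(v),\ldots,W_m(v))$, where the $W_i$ are independent centered Gaussian processes on $\H$ with covariance $\langle v,v'\rangle$. On each finite-dimensional subspace, $\mathsf G$ is a scaled Gaussian matrix. Let $\psi_t$ be the density of $\mathcal N(0,t^2I_m/m)$, so that $\|\psi_t\|_{L^2}^2=(4\pi t^2/m)^{-m/2}$. The map
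\[
\varphi_{m,\ell}(v):=\psi_{t_\ell}(\mathsf Gv-\cdot)/\|\psi_{t_\ell}\|_{L^2}\in L^2(\Prob\otimes dx)
\]
is a feature map for $\mathsf k_{m,\ell}$, because
\[
\langle\varphi_{m,\ell}(v),\varphi_{m,\ell}(v')\rangle=\E\exp\Bigl(-\frac{m\|\mathsf G(v-v')\|^2}{4t_\ell^2}\Bigr)=\mathsf k_{m,\ell}(v,v').
\]
In particular $\mathsf k$ is positive definite. We will use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item If a kernel has feature map $\varphi$, then $v\mapsto\langle\varphi(v),F\rangle$ has norm at most $\|F\|$ in its reproducing kernel Hilbert space. If $\mathsf k=\sum_ic_i\mathsf k_i$ with $c_i>0$, then $\|\sum_ig_i\|_{\mathsf k}^2\le\sum_ic_i^{-1}\|g_i\|_{\mathsf k_i}^2$ \cite{Aronszajn}. Both statements apply coordinatewise to vector-valued functions.
\item A Lipschitz map from a subset of one Euclidean space into another extends to the whole space with the same constant \cite{Kirszbraun}.
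\item Let $\A\subset\H$ be finite, let $\iota\in(0,1/2)$, and set $n_\A:=1+\min\{\dim\H,\log\#\A\}$. If $m\ge C(\iota)n_\A$, then with probability at least $1-\iota$ the map $\mathsf G$ changes all distances in $\A$ by factors in $[1-\iota,1+\iota]$. This combines the Johnson--Lindenstrauss lemma \cite{JL} with the singular value bounds for Gaussian matrices; see \cite[Theorems 3.1.1 and 4.6.1]{Vershynin}.
\end{enumerate}

\begin{lemma}[Lipschitz extension with controlled kernel norm]\label{le:ext}
Let $d\ge2$. Let $\A\subset\H$ be a finite set that, for every $t\in(0,r]$, is covered by at most $M(r/t)^d$ sets of diameter at most $t$. Let $f$ be a $\Lambda$-Lipschitz map from $\A$ into a Euclidean space $\mathcal Y$, with $\Lambda\le1$ and $\|f\|\le r$. Fix $c,\chi\in(0,1)$ and $h=2^{-n}r$, where $n\ge1$ is an integer. There is $g:\H\to\mathcal Y$ such that
\begin{align}
\|g(v)-f(a)\|&\le(\Lambda+c)\|v-a\|+10h\qquad\text{for all }v\in\H,\ a\in\A,\label{eq:ext1}\\
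\|g\|_{\mathsf k}^2&\le C^{\,n_\A}Mr^2(r/h)^{d-2+\chi},\label{eq:ext2}
\end{align}
where $C$ depends only on $c$ and $\chi$.
\end{lemma}
\begin{proof}
\emph{Step 1: projection and extension.} Put $\iota=c/10$ and $m=\lceil C(\iota)n_\A\rceil$, and let $\Omega$ be the event in (F3). On $\Omega$, the map $\mathsf Ga\mapsto f(a)$ has Lipschitz constant at most $\Lambda':=\Lambda/(1-\iota)\le2$. Extend it by (F2) and project the values onto the ball of radius $r$. This gives a $\Lambda'$-Lipschitz map $f_{\mathsf G}:\R^m\to\mathcal Y$ bounded by $r$.

The $\Lambda'$-Lipschitz maps bounded by $r$ form a compact metric space under locally uniform convergence, and the interpolation constraints are closed. So $f_{\mathsf G}$ can be selected measurably in $(\mathsf Ga)_{a\in\A}$.

\emph{Step 2: keeping fine scales only near the data.} Define
\[
F_0=f_{\mathsf G},\qquad F_\ell=f_{\mathsf G}-\psi_{\sqrt3\,t_\ell}*f_{\mathsf G},\quad1\le\ell\le n .
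\]
Then $\|F_\ell\|_\infty\le4t_\ell$. Since $\psi_{t_\ell}*\psi_{\sqrt3\,t_\ell}=\psi_{t_{\ell-1}}$, we have the telescoping identity
\[
\sum_{\ell=0}^n\psi_{t_\ell}*F_\ell=\psi_h*f_{\mathsf G},
\]
and the right side is within $2h$ of $f_{\mathsf G}$. Set
\[
K=\frac8\iota+\sqrt{\frac{2n}m},\qquad
U_\ell=\{x:\dist(x,\mathsf G\A)\le2Kt_\ell\},\qquad
g_{\mathsf G}=\sum_{\ell=0}^n\psi_{t_\ell}*(\mathbf 1_{U_\ell}F_\ell).
\]
Let $Z$ have density $\psi_1$. Gaussian concentration gives $\Prob(\|Z\|>K)\le e^{-m(K-1)^2/2}\le2^{-n}$. Fix $x$ and let $D=\dist(x,\mathsf G\A)$. Treating the scales with $t_\ell\le D/K$ separately from the others, we find
\[
\|g_{\mathsf G}(x)-\psi_h*f_{\mathsf G}(x)\|\le\sum_{\ell=0}^n4t_\ell\,\Prob\bigl(D+t_\ell\|Z\|>2Kt_\ell\bigr)
\le\frac{8D}K+8r2^{-n}\le\iota D+8h .
\]
Therefore, on $\Omega$,
\begin{equation}\label{eq:gG}
\|g_{\mathsf G}(x)-f(a)\|\le(\Lambda'+\iota)\|x-\mathsf Ga\|+10h,\qquad x\in\R^m,\ a\in\A .
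\end{equation}

\emph{Step 3: averaging over the projection.} Define $g(v)=\E[g_{\mathsf G}(\mathsf Gv)\mid\Omega]$. For each fixed $v$ and $a$,
\[
\E\bigl[\|\mathsf G(v-a)\|\bigm|\Omega\bigr]\le\frac{\|v-a\|}{1-\iota}.
\]
Since $(\Lambda'+\iota)/(1-\iota)\le\Lambda+5\iota$, inequality \eqref{eq:gG} gives \eqref{eq:ext1}. Averaging is what makes this bound hold for every $v$, including those that a particular projection would stretch.

\emph{Step 4: the norm.} We have $g=\sum_{\ell=0}^ng_\ell$, where
\[
g_\ell(v)=\Bigl\langle\varphi_{m,\ell}(v),\ \frac{\|\psi_{t_\ell}\|_{L^2}}{\Prob(\Omega)}\mathbf 1_\Omega\mathbf 1_{U_\ell}F_\ell\Bigr\rangle .
\]
On $\Omega$, the set $U_\ell$ is covered by at most $M2^{\ell d}$ balls of radius $(2K+2)t_\ell\le3Kt_\ell$. The unit ball of $\R^m$ has volume at most $(2\pi e/m)^{m/2}$. By (F1),
\[
\|g_\ell\|_{\mathsf k_{m,\ell}}^2\le32t_\ell^2\Bigl(\frac m{4\pi t_\ell^2}\Bigr)^{m/2}M2^{\ell d}\Bigl(\frac{2\pi e}m\Bigr)^{m/2}(3Kt_\ell)^m
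\le32Mr^22^{\ell(d-2)}(4K)^m .
\]
By \eqref{eq:mix} and (F1) again,
\[
\|g\|_{\mathsf k}^2\le32Mr^2(n+2)^32^{n(d-2)}(8K)^m .
\]
Finally, $K\le C(1+n/m)$, while $(1+n/m)^m\le(4/\chi)^me^{\chi n/4}$ and $(n+2)^3\le Ce^{\chi n/4}$. Since $e^{1/2}<2$ and $m\le Cn_\A$, we obtain \eqref{eq:ext2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
By Lemma~\ref{le:dim}, the signal has dimension at most $d$ for some $d\ge2$. Fix $\lambda>0$ and $h=2^{-n}r$, and put $\mathsf t(\lambda)=\sup_j\|(I-Q_\lambda)u_j\|$. Choose a set $\A$ of at most $M(r/h)^d$ signal points such that every $u_j$ is within $h$ of $\A$.

Let $\mathcal Y=Q_\lambda\H$, equipped with the $S$-norm. Since $Q_\lambda$ commutes with $S$, \eqref{eq:Sprop} shows that $f=Q_\lambda\Psi:\A\to\mathcal Y$ is $\Lambda$-Lipschitz and bounded by $r$. Apply Lemma~\ref{le:ext} with $c=(1-s/2)^{1/2}-\Lambda$, which depends only on $\alpha$. Set $\theta^\dagger=\Pi^{-1}g$. Then $\theta^\dagger\in\W$ and $\|\theta^\dagger\|_\W^2\le\sigma^{-1}\lambda^{-2}\|g\|_{\mathsf k}^2$.

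The left side of \eqref{eq:comp} is now $\|g(v)-u_j\|_S$. Taking $a\in\A$ within $h$ of $u_{j-1}$, we get
\begin{align*}
\|g(v)-u_j\|_S&\le\|g(v)-f(a)\|_S+\|Q_\lambda(\Psi(a)-\Psi(u_{j-1}))\|_S+\mathsf t(\lambda)\\
&\le(1-s/2)^{1/2}\|v-u_{j-1}\|+12h+\mathsf t(\lambda).
\end{align*}
Proposition~\ref{pr:lyap} therefore yields
\begin{equation}\label{eq:tradeoff}
\Err_T\le\mathsf C\Bigl(\eps^2+\bigl(12h+\mathsf t(\lambda)\bigr)^2+\frac{r^2}T+\frac{C^{\,n_\A}Mh^2(r/h)^{d+\chi}}{\gamma\sigma\lambda^2T}\Bigr).
\end{equation}
As $\Pi$ is injective, $Q_\lambda\to I$ strongly when $\lambda\to0$. The signal is precompact, so $\mathsf t(\lambda)\to0$. Letting $T\to\infty$ and then $h,\lambda\to0$ proves the first claim.

For (i), we may assume $\chi<1$. Take $\lambda=\lambda_{\min}(\Pi)$, so that $\mathsf t(\lambda)=0$. Use $n_\A\le1+\dim\H$ and choose $r/h\asymp T^{1/(d+\chi)}$.

For (ii), take $\chi=1/2$ and $\lambda=(h/r)^{1/b}$, so that $\mathsf t(\lambda)=O(h)$. Since $n_\A\le1+\log M+d\log(r/h)$, the last term in \eqref{eq:tradeoff} is $O\bigl(h^2(r/h)^{2\mathsf C_1d+2/b}/T\bigr)$ for some $\mathsf C_1=\mathsf C_1(\alpha)\ge1$. Choose $r/h\asymp T^{1/(2\mathsf C_1d+2/b)}$.
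\end{proof}

\section{Model accuracy via linearization}\label{sec:p3}
Under Assumption~\ref{as:par}, Proposition~\ref{pr:lyap} holds with $\delta=0$, $p_j=J(x_{j-1})\tth_{j-1}$, and $g_j=\Psi(x_{j-1})-u_j$. Both parts of Theorem~\ref{th:3} use the bounds
\begin{equation}\label{eq:two}
|p_j-J(u_{j-1})\tth_{j-1}|\le C\|\tth_{j-1}\|\,|x_{j-1}-u_{j-1}|,\qquad
\E\|\theta_j-\theta_{j-1}\|^2\le C\gamma^2X_j .
\end{equation}
They also use the following consequence of $\|J\|_{op}\le\kappa$: at each $\tau$-exciting time $j$,
\begin{equation}\label{eq:excite}
\nu\|\tth_j\|^2\le\frac2\tau\sum_{i=j}^{j+\tau-1}\|J(u_i)\tth_i\|^2+2\kappa^2\tau\sum_{i=j+1}^{j+\tau}\|\theta_i-\theta_{i-1}\|^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:3}(i)]
Here constants may depend on $\gamma$ and $\tau$. Since $p_j=w_j-g_j$ and $\Theta$ is bounded, \eqref{eq:two} gives $\E\|J(u_{j-1})\tth_{j-1}\|^2\le C(X_j+E_{j-1})$. By \eqref{eq:excite},
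\[
\Ly_j\le C\sum_{i=j+1}^{j+\tau}(X_i+E_{i-1}).
\]
Summing \eqref{eq:lyap} over the same window gives $\Ly_{j+\tau}\le(1-c)\Ly_j+2\tau\eps^2$ for some $c\in(0,1)$. Hence $\Ly_j\le C(\eps^2+e^{-\mathsf cj})$. This bounds the parameter error. It also bounds the state error, because $\E|e_j|^2\le2X_j\le C(\Ly_{j-1}+\eps^2)$ by \eqref{eq:lyap}.
\end{proof}

For part (ii), we subtract from the filter error its first-order response to the noise. This response has mean zero and is almost uncorrelated with the slowly moving parameter. We then repeat the Lyapunov argument for the remainder.

\begin{proof}[Proof of Theorem~\ref{th:3}(ii)]
Now constants are independent of $\eps$, $\gamma$, and $\tau$. For a sequence $(b_j)$, write $\av b_j=\limsup_T\frac1T\sum_{j\le T}b_j$. By \eqref{eq:lyap}, $\av X_j\le C\eps^2$. Set
\[
Y:=\av\E\|\tth_j\|^2<\infty,\qquad \Xi:=\eps^4+\gamma\eps^2+\eps^2Y^{1/2}.
\]

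\emph{Step 1: the linear response.} Let $\mathsf D_j=D\Psi(u_{j-1})$. Differentiating the assumed inequalities gives $\|\mathsf D_j\|_{op}\le\sqrt L$ and $\E\|(I-P_j)\mathsf D_jv\|^4\le\alpha^2\|v\|^4$. Moreover,
\begin{equation}\label{eq:taylor}
\|\Psi(P_\B(u_{j-1}+v))-u_j-\mathsf D_jv\|\le C\|v\|^2\qquad\text{for all }v\in\H .
\end{equation}
This follows from Taylor's theorem for small $v$ and from the Lipschitz bounds otherwise. Define ensembles $\xi_0=0$ and $\xi_j=(I-P_j)\mathsf D_j\xi_{j-1}+\zeta_j$. The $L^4$ norm of each member obeys $\|\xi_j^{(n)}\|_{L^4}\le\sqrt\alpha\|\xi_{j-1}^{(n)}\|_{L^4}+C\eps$. Hence
\[
Z_j:=\eps+\Bigl(\frac1N\sum_n\bigl(\|\xi_{j-1}^{(n)}\|^4+\|\zeta_j^{(n)}\|^4\bigr)\Bigr)^{1/4}
\quad\text{satisfies}\quad \E Z_j^4\le C\eps^4 .
\]
By Cauchy--Schwarz, $\av\E[\|\tth_{j-1}\|Z_j^2]\le C\eps^2Y^{1/2}$.

\emph{Step 2: the remainder.} Put
\[
\tilde e_j=e_j-\xi_j,\qquad \tilde w_j=w_j-\mathsf D_j\xi_{j-1},\qquad \tilde g_j=\tilde w_j-p_j .
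\]
By \eqref{eq:analysis}, \eqref{eq:Sprop}, and \eqref{eq:taylor},
\[
\tilde e_j=(I-P_j)\tilde w_j+\Delta_j,\qquad |\tilde g_j|_S\le\Lambda|\tilde e_{j-1}|+CZ_j^2 .
\]
Both $|q_j|$ and $|w_j|+\eps$ are at most $|\tilde w_j|+2\sqrt LZ_j$. Since $a_j\ge1$ and $\|\widehat\Sigma_j\|_{op}\le|w_j|^2$, Lemma~\ref{le:gain} gives
\[
|\Delta_j|\le\min\{\rho,\,2(|w_j|+\eps)\}\,|q_j|\le3\sqrt L\rho|\tilde w_j|+CZ_j^2 .
\]
For the last inequality, use the first entry of the minimum when $|\tilde w_j|\ge Z_j$ and the second otherwise. Recall that $\beta=s/32$. After enlarging $\mathsf A_0$ by a factor that depends only on $\alpha$ and $L$, we obtain
\begin{equation}\label{eq:rem}
\begin{gathered}
\E|\tilde e_j|^2\le(1+\beta)\E|\tilde w_j|_S^2+C\eps^4,\qquad
\lambda_0^{-2}\E|\Delta_j|^2\le\beta\E|\tilde w_j|_S^2+C\eps^4,\\
\E|\tilde g_j|_S^2\le(1-s/4)\E|\tilde e_{j-1}|^2+C\eps^4 .
\end{gathered}
\end{equation}

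\emph{Step 3: the correlation term.} Let $\bar\xi_j$ be the ensemble mean of $\xi_j$, and let $\Gamma_j=\E[\bar\xi_j\otimes\tth_j]$. Then
\[
\Gamma_j=(I-\Pi)\mathsf D_j\Gamma_{j-1}+\E[\bar\xi_j\otimes(\theta_j-\theta_{j-1})].
\]
Jensen's inequality gives $\|(I-\Pi)\mathsf D_j\|_{op}\le\sqrt\alpha$. By \eqref{eq:two}, the Hilbert--Schmidt norms satisfy $\|\Gamma_j\|\le\sqrt\alpha\|\Gamma_{j-1}\|+C\gamma\eps X_j^{1/2}$. Thus $\av\|\Gamma_j\|\le C\gamma\eps^2$. Next, replace $p_j$ by $J(u_{j-1})\tth_{j-1}$ using \eqref{eq:two} and $|x_{j-1}-u_{j-1}|\le|\tilde e_{j-1}|+Z_j$. As $\Theta$ is bounded,
\begin{align}
2\bigl|\E\langle p_j,S\mathsf D_j\xi_{j-1}\rangle\bigr|
&\le C\|\Gamma_{j-1}\|+C\,\E\bigl[\|\tth_{j-1}\|(|\tilde e_{j-1}|+Z_j)Z_j\bigr]\notag\\
&\le C\|\Gamma_{j-1}\|+\beta\,\E|\tilde e_{j-1}|^2+C\,\E\bigl[\|\tth_{j-1}\|Z_j^2\bigr].\label{eq:cross}
\end{align}

\emph{Step 4: conclusion.} In \eqref{eq:descent}, write
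\[
|p_j|_S^2-2\langle p_j,Sw_j\rangle=|\tilde g_j|_S^2-|\tilde w_j|_S^2-2\langle p_j,S\mathsf D_j\xi_{j-1}\rangle .
\]
Average over $j$ and use \eqref{eq:rem}, \eqref{eq:cross}, and $\av\E|q_j|^2\le C\eps^2$. The left side of \eqref{eq:descent} telescopes, and we get
\[
(1-\beta)\av\E|\tilde w_j|_S^2\le(1-s/4+\beta)(1+\beta)\av\E|\tilde w_j|_S^2+C\Xi .
\]
The averages are finite, and $(1-s/4+\beta)(1+\beta)\le1-6\beta$. Therefore $\E|\tilde w_j|^2$, $\E|\tilde e_j|^2$, and $\E|\tilde g_j|^2$ all have averages at most $C\Xi$. Since $p_j=\tilde w_j-\tilde g_j$, \eqref{eq:two} gives $\av\E\|J(u_j)\tth_j\|^2\le C\Xi$.

Now average \eqref{eq:excite} over the exciting times, and bound $\|\tth_j\|$ by $\operatorname{diam}\Theta$ at the other times. This yields
\[
Y\le C\bigl(\Xi+\tau^2\gamma^2\eps^2+\omega(\tau)\bigr).
\]
Young's inequality absorbs the term $\eps^2Y^{1/2}$ in $\Xi$. The claim follows, because $\sup_v\|\Psi_\theta(v)-\Psi(v)\|\le\kappa\|\theta-\theta^\dagger\|$ and, by convexity, $\limsup_T\E\|\bar\theta_T-\theta^\dagger\|^2\le Y$.
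\end{proof}

\section{Lower bounds and counterexamples}\label{sec:p4}
In this section $x$, $z$, and $o$ denote blocks of coordinates of the state. We write $\mathsf T$ for the tent map $t\mapsto1-|2t-1|$ applied to each coordinate of a unit cube. It is $2$-Lipschitz, preserves Lebesgue measure, and has dense orbits.

\begin{proof}[Proof of Theorem~\ref{th:4}(i)]
Let $v\in\ker\Pi$ have norm $r$. Then $P_jv=0$ almost surely. The constant maps $\Psi\equiv\pm v$ produce the same observations, and their states are at distance $2r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4}(ii)]
On $\B=[0,1]^d\times[-1,1]$, take $\Psi(x,z)=(\mathsf Tx,f(x))$, where $f:[0,1]^d\to[-1,1]$ is $\frac12$-Lipschitz. Observe $x$ always, and observe $z$ with probability $1/2$. Assumption~\ref{as:dyn} holds with $L=5$ and $\alpha=1/8$. After time zero the signal lies in a Lipschitz image of the cube, so it has dimension at most $d$ with $M=M(d)$.

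For $n\ge1$, the $n$th iterate of the tent map minus the identity has $2^n$ affine pieces, each with slope at least $2^n-1$ in absolute value. So if $x_0$ is uniform and $x_i=\mathsf T^ix_0$, then $\Prob(\|x_i-x_l\|<h)\le(4h)^d$ for $i\ne l$. Take $h=(2T)^{-1/d}/4$, and call an index $0\le i<T$ isolated if $\|x_i-x_l\|\ge h$ for all other $0\le l<T$. Each index is isolated with probability at least $1/2$. We can therefore fix an $x_0$ with at least $T/2$ isolated indices.

With independent uniform signs $\epsilon_i$, set
\[
f(x)=\frac12\sum_{i\text{ isolated}}\epsilon_i\bigl(h/2-\|x-x_i\|\bigr)_+ .
\]
The bumps do not overlap, so $f$ is $\frac12$-Lipschitz. For isolated $i$, we have $z_{i+1}=\epsilon_ih/4$, and $\epsilon_i$ affects no other state up to time $T$. With probability $1/2$ this value is not observed, and then $\epsilon_i$ is independent of the data. The risk averaged over the signs is thus at least $\frac12\cdot\frac12\cdot(h/4)^2$.
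\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4}(iii)]
On $\B=[0,1]^D\times[0,1]^D\times[0,1]$, take
\[
\Psi_\theta(x,z,o)=\bigl(\mathsf Tx,\ \theta,\ (1/2-\|x-z\|)_+\bigr),\qquad u_0=(x_0,\theta,0),
\]
where $x_0$ has a dense orbit. Observe $x$ and $o$. Assumption~\ref{as:dyn} holds with $L=6$ and $\alpha=1/2$. The observations determine the continuous function $x\mapsto(1/2-\|x-\theta\|)_+$, and hence $\theta$.

Each $x_i$ lies at distance less than $1/2$ from at most one vertex of the cube. There are $2^{D-1}$ pairs of opposite vertices. If $T<2^{D-1}$, both vertices of some pair give $o_1=\cdots=o_T=0$. The two corresponding signals have identical observations and are at distance $\sqrt D$ up to time $T$. The risk is at least $D/4$ for one of them.

If one uniformly chosen coordinate of $z$ is also observed, Assumption~\ref{as:class} holds with $\kappa=D$ and $\delta=0$. Theorem~\ref{th:1} with $\gamma=\gamma_0/D^2$ gives $\Err_T\le CD^3/T$.
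\end{proof}

The last example is an instance of the failure of a positive-real condition \cite{Ljung}.

\begin{proof}[Proof of Theorem~\ref{th:4}(iv)]
Take $\B=[-16,16]\times[-1,1]$, $\Theta=[-1,1]$, and $\Psi_\theta(x,z)=(\theta-16z,\theta)$. The true parameter and the signal are both zero. Observe $x$ always, and observe $z$ when $b_j=1$, where the $b_j$ are independent fair bits.

With $N=1$ and $\eps=0$, the gain is $H_j^*$. Start from $u_0^{(1)}=0$ and any $\theta_0\in(0,1]$. Then $\widehat m_j=(0,z_j)$, where $z_0=0$, and unweighted training gives
\[
z_j=(1-b_j)\theta_{j-1},\qquad
\theta_j=\min\bigl\{1,\ (1-\gamma(1+b_j))\theta_{j-1}+16\gamma z_{j-1}\bigr\}.
\]
By induction, $\theta_j\ge(1-2\gamma)\theta_{j-1}>0$. Hence $z_{j-1}\le\theta_{j-1}/(1-2\gamma)$, and $\gamma\le1/18$ gives $\theta_j\le2\theta_{j-1}$. It follows that, for $j\ge2$,
\[
\theta_j\ge\min\{1,Y_j\theta_{j-1}\},\qquad Y_j:=1-2\gamma+8\gamma(1-b_{j-1}).
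\]
The $Y_j$ are i.i.d., and
\[
\E Y_j^{-1}=\frac{1+2\gamma}{(1-2\gamma)(1+6\gamma)}<1 .
\]
Iterating the lower bound gives
\[
\theta_j\ge\min\{1,\ Y_j,\ Y_jY_{j-1},\ \ldots,\ Y_j\cdots Y_3,\ Y_j\cdots Y_2\theta_1\}.
\]
The last entry tends to infinity in probability. The reciprocals of the other entries form a nonnegative supermartingale started at one. By the maximal inequality, they all stay at most $2$ with probability at least $1/2$. Thus $\liminf_j\Prob(\theta_j\ge1/2)\ge1/2$. Since $\E z_{j+1}^2=\frac12\E\theta_j^2$, the claim follows.
\end{proof}

\section{Conclusions}\label{sec:concl}
The squeezing property that makes an ensemble Kalman filter accurate with a known model also allows it to learn that model, exactly when no direction of the state is permanently unobserved. One weighted gradient step per cycle suffices, from any initialization. For general Lipschitz dynamics, the exponent of the learning rate is set by the dimension of the signal. For smooth parametric dynamics with an informative signal, the learned model has error of order $\eps^2$.

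The theory has several limitations. First, as in \cite{SW}, the inflation dominates the ensemble spread. The results concern state estimation and forecasting, and they do not show that the ensemble quantifies uncertainty. Second, without an excitation condition our bounds for $\eps>0$ are averages over time. Third, the constant in Theorem~\ref{th:2}(i) grows exponentially with $\dim\H$, and we do not know whether the factor $\mathsf C_1$ in the dimension-free rate can be removed. Fourth, neural networks are covered only in the lazy regime. Finally, the sensors are independent in time. It remains to determine which deterministic schedules, such as satellite tracks, can replace them.

\end{document}
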